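\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\begin{center}
{\Large\bf Width and height statistics of an interface\\
under an arbitrary time-varying drive}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

We study the Kardar--Parisi--Zhang equation in $1+1$ dimensions with a
nonlinear coupling $\lambda(t)\ge0$ that follows an arbitrary protocol.
First, we prove that the width is comparable to $t^{1/4}+\Lambda^{1/3}$ at
all times, where $\Lambda$ is the time integral of the coupling. We then
prove that the interface converges to the KPZ fixed point whenever
$\Lambda\gg t^{3/4}$, although the equation is no longer linearizable. For
$\lambda\sim t^{-\alpha}$ this establishes the exponents conjectured by
Hern\'andez-Garc\'\i a, Ala-Nissila and Grant, adds the amplitude and the
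height distribution, and excludes a transition to strong coupling for
$\alpha>1/4$. Finally, we point out an experimental test.

\newpage

A growing interface is one of the few systems far from equilibrium whose
fluctuations can be calculated in full. The calculations rest, however, on
an integrability that is lost when the driving force is changed during
growth, as it easily can be in an experiment. The standard model is the
equation of Kardar, Parisi and Zhang (KPZ) \cite{KPZ},
\begin{equation}\label{kpz}
 \frac{\partial h}{\partial t}=\nu\frac{\partial^2h}{\partial x^2}
 +\frac{\lambda(t)}{2}\Big(\frac{\partial h}{\partial x}\Big)^2+\eta ,
\end{equation}
where $\eta$ is Gaussian white noise of variance $2D$ and the coupling
$\lambda$ is set by the drive. We take an infinite one-dimensional
substrate, so that the full space has $d=2$, and write $h_t(x)$ for the
height. We choose units in which $\nu=D=1/2$. The width is defined by
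$W^2=\Var h_t(0)$. The initial state is either flat, $h_0=0$, or
stationary, $h_0=B$, where $B$ is a standard two-sided Brownian motion
with $B(0)=0$, independent of the noise.

For constant $\lambda$ the Cole--Hopf transformation linearizes
Eq.~(\ref{kpz}). The law $W\sim t^{1/3}$ has been proved \cite{BQS}, height
distributions have been computed \cite{exact}, and the rescaled interface
is known \cite{Virag,QS,Wu} to converge to a Markov process called the KPZ
fixed point \cite{MQR}. Much less is known when $\lambda$ varies.
Hern\'andez-Garc\'\i a, Ala-Nissila and Grant \cite{HAG} considered
$\lambda\sim\lambda_0t^{-\alpha}$. Assuming scaling, and supported by
simulations, they conjectured $W\sim t^\beta$ with $\beta=(1-\alpha)/3$ for
$0\le\alpha\le1/4$. For $\alpha>1/4$ they expected $\beta=1/4$ at small
$\lambda_0$, and left open a transition at large $\lambda_0$. Cyclic growth
has been treated by scaling arguments and simulation \cite{cyclic}.
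Barraquand, Le Doussal and Rosso \cite{BLR} obtained exact results for a
time-dependent noise, but their method requires $\lambda/\nu$ to be
constant. Otherwise $Z=e^{\lambda h}$ obeys an equation containing the term
$(\dot\lambda/\lambda)Z\ln Z$.

In this Letter we treat every locally integrable $\lambda(t)\ge0$. It may
oscillate, grow, decay, or be switched off. When $\lambda$ is a positive
step function, Eq.~(\ref{kpz}) is defined by the Cole--Hopf formula on each
step, in the frame where the stationary interface has zero mean. In
general, a solution means any limit in law of such solutions as the step
functions tend to $\lambda$ in $L^1_{\rm loc}$ (in $L^2_{\rm loc}$ for
item 3 below). We show that limits exist, and that uniform approximations
of a continuous positive $\lambda$ all give the same one. Our results hold
for every limit.

Convergence of interfaces is meant in law, jointly at finitely many times
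and locally uniformly in $x$. We say that continuous profiles $f_n$ tend
to $f$ {\it sublinearly} if they converge locally uniformly and if, for
each $b>0$, they all obey $|f_n(y)|\le a_b+b|y|$. In our units the KPZ
fixed point started from $f$ is
\begin{equation}\label{fp}
 \mathfrak h_\tau f(x)=\sup_y\big[f(y)+2^{-1/3}
 \mathcal L(2^{-1/3}y,0;2^{-1/3}x,\tau)\big],
\end{equation}
where $\mathcal L$ is the directed landscape \cite{DOV}. With
$\Lambda(t)=\int_0^t\lambda(s)\,ds$, we prove the following three
statements.
\begin{itemize}

\item[1.]
There are absolute constants $c,C>0$ such that, for every protocol, every
$t>0$, and both the flat and the stationary initial state,
\begin{equation}\label{width}
 c\,\big(t^{1/4}+\Lambda(t)^{1/3}\big)\le W(t)\le
 C\,\big(t^{1/4}+\Lambda(t)^{1/3}\big).
\end{equation}

\item[2.]
Suppose that $\Lambda(T)/T^{3/4}\to\infty$, and put
$\sigma=\Lambda(T)^{1/3}$. Let $\sigma^{-1}h_0(\sigma^2x)$ tend
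sublinearly to $f$, or let $h_0=f=B$. Then, at times $t\le T$ with
$\Lambda(t)/\Lambda(T)\to\tau>0$,
\begin{equation}\label{main}
 \sigma^{-1}h_t(\sigma^2x)\;\longrightarrow\;\mathfrak h_\tau f(x).
\end{equation}
For flat and stationary data, all moments at $x=0$ converge too. In the
flat case, with units restored,
\begin{equation}\label{goe}
 \frac{h_T(0)}{[(D/\nu)^2\Lambda]^{1/3}}\to\frac{\xi_{\rm GOE}}2,
 \qquad
 W^2\simeq\frac{\Var\xi_{\rm GOE}}{4}\,(D/\nu)^{4/3}\Lambda^{2/3},
\end{equation}
where $\xi_{\rm GOE}$ has the Tracy--Widom GOE law, of variance
$1.607\ldots$. The stationary case gives the Baik--Rains law \cite{BR}.

\item[3.]
Suppose that $T^{-1/2}\int_0^T\lambda^2dt\to0$, and put $\sigma=T^{1/4}$.
For initial data as in item 2, $\sigma^{-1}h_{T\tau}(\sigma^2x)$ converges
to the solution of the linear equation ($\lambda=0$). Moments converge as
before, and the flat width is $W^2\simeq D\sqrt{2T/\pi\nu}$.

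\end{itemize}

For $\lambda=\lambda_0(t_0+t)^{-\alpha}$, with $t_0>0$ and any real
$\alpha$, item 1 gives
\begin{equation}
 \beta=\max\Big(\frac{1-\alpha}3,\frac14\Big)
 \qquad\hbox{for every }\lambda_0>0 .
\end{equation}
Item 2 covers $\alpha<1/4$. The lateral scale is then $\Lambda^{2/3}$, so
that $z=3/[2(1-\alpha)]$, as conjectured. Item 3 covers $\alpha>1/4$ for
all $\lambda_0$. There is therefore no strong-coupling phase in that range,
and the power $3/4$ in item 2 cannot be lowered. The protocol in items 2
and 3 may also depend on $T$.

Our main tool is a comparison: at fixed drive, adding dissipation together
with its accompanying noise can only increase the fluctuations. The idea of
comparing two dynamics through their symmetric parts, and of reaching
deterministic data through conditioned Brownian profiles, is due to Quastel
and Sarkar \cite{QS}. The closest work is that of Gr\"afner, Gubinelli and
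Perkowski \cite{GGP}, who compare stationary Burgers evolutions at two
constant viscosities. They bound the mixed Dirichlet form by a correlation
inequality for the Cole--Hopf polymer, an argument they credit to drafts
made public by Gubinelli. We use instead the {\it sign} of that form on
monotone functions, in the spirit of Harris \cite{Harris}. This survives
any time dependence of the coefficients.

We now give the proofs, in eight steps.

\medskip
(a) It is convenient to enlarge the model to
\begin{equation}\label{gen}
 \partial_th=\frac{\gamma(t)}2\partial_x^2h
 +\frac{\lambda(t)}2(\partial_xh)^2+\sqrt{\gamma(t)}\,\eta .
\end{equation}
Until step (h), $\gamma$ and $\lambda$ are positive step functions on
$[0,t]$. Put $\Gamma=\int_0^t\gamma$; the physical case is $\gamma=1$,
$\Gamma=t$. A change of the time variable leaves $\Gamma$ and $\Lambda$
unchanged. The rescaling $h\to\sigma^{-1}h(\sigma^2x)$ sends $\gamma$ to
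$\gamma/\sigma^4$ and $\lambda$ to $\lambda/\sigma^3$. We may thus work
with {\it reduced} models, those with $\Gamma,\Lambda\le2$. Constants
written $C$, $C_p$, $C_b$ are the same for all reduced models, and
$\|\cdot\|_p$ is the $L^p$ norm of a random variable.

Over a step of duration $s$, with $\theta=\lambda/\gamma$, a profile $f$
evolves into
\begin{equation}\label{CH}
 \frac1\theta\ln\int\mathcal Z(y,x)\,e^{\theta f(y)}dy
 +\frac{\gamma\theta^3s}{24},
\end{equation}
where $\mathcal Z$ is the propagator of
$\partial_tZ=\frac\gamma2\partial_x^2Z+\theta\sqrt\gamma\,Z\eta$. Let $S$
be the composition of these maps, so that $h_t=Sh_0$. We use four known
results, all for constant coefficients.
\begin{itemize}
\item[(i)] The kernel $\mathcal Z$ is continuous, positive and totally
positive, and it equals the heat kernel up to factors polynomial in $x,y$.
Its law is covariant under translations and shears \cite{AJRS}.
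\item[(ii)] If $h_0=B$, then $h_t-h_t(0)$ is again Brownian \cite{BG}.
Moreover $h$ is the energy solution \cite[Theorem 2.10]{GP}. That is, it
solves Eq.~(\ref{gen}) weakly, with the square defined after time
integration as the limit of Wick squares of the mollified slope, and the
time-reversed slope solves the same equation with $-\lambda$.
\item[(iii)] The lattice model of step (b), on the infinite line, converges
to (\ref{CH}) whenever its initial profile converges in law and obeys the
moment bounds of \cite[Definition 2.2, Theorem 2.3]{BG}. These bounds hold
if the initial profile has a bounded density with respect to the simple
random walk.
\item[(iv)] For $\lambda=1$, duration $\tau$ and constant $\gamma\to0$, one
has $Sf\to\mathfrak h_\tau f$ for each continuous $f\le a(1+|y|)$
\cite[Theorem 1.8]{Wu}.
\end{itemize}

By (i), $S$ acts on continuous profiles of at most linear growth. It is
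monotone and convex and commutes with adding constants, because each map
(\ref{CH}) has these properties. Its derivative at $f$ is a probability
kernel $\rho_f(x,dy)$, the product of the one-step kernels proportional to
$\mathcal Ze^{\theta f}$. Jensen's inequality, applied step by step, gives
\begin{equation}\label{tangent}
 \int(g-f)\,d\rho_f\le Sg-Sf\le\int(g-f)\,d\rho_g .
\end{equation}
Total positivity makes each one-step kernel stochastically increasing in
$x$. By induction on the steps we obtain the {\it ordering property}: if
$g-f$ is nondecreasing, then so is $Sg-Sf$, and $\rho_g(x,\cdot)$ lies
stochastically to the right of $\rho_f(x,\cdot)$. Shear covariance gives the
Galilean invariance of Ref.~\cite{HAG}: jointly in $f$ and $x$,
\begin{equation}\label{gal}
 S(f+by)(x)\overset{\rm law}{=}(Sf)(x+b\Lambda)+bx+b^2\Lambda/2 .
\end{equation}
Finally, (ii) shows that Brownian increments are preserved by every
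protocol, so the roughness exponent is exactly $\chi=1/2$. Equivalently,
$S$ preserves the measure $m$ of $B+c$, where $c$ is distributed according
to Lebesgue measure. We write $(v,u)$ and $\|u\|$ for the product and norm
of $L^2(m)$, and $P$ for the transition operator of $S$.

\medskip
(b) We next prove the comparison. Let $F$ and $G$ be nondecreasing
functions of finitely many heights, with $F(h+c)=F(h)+c$ and likewise for
$G$. For $h_0=B$, and with $r_\pm=\max(\pm r,0)$, define
\begin{equation}
 Q=\E\big(G(h_t)-F(h_0)\big)_+
 =\big(1_{F\le0},\,P\,1_{G>0}\big).
\end{equation}
The second form follows by integrating over $c$. For two models with the
same $\lambda$, we claim that
\begin{equation}\label{comp}
 \gamma(s)\le\tilde\gamma(s)\hbox{ for all }s
 \quad\Longrightarrow\quad Q\le\tilde Q .
\end{equation}

Consider the single-step model on a lattice of spacing $\epsilon$.
Neighboring heights differ by $\pm\sqrt\epsilon$, and the pattern of
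differences is periodic with period $\ell$. A local minimum is raised by
$2\sqrt\epsilon$ at rate $(\gamma-\lambda\sqrt\epsilon)/2\epsilon^2$, and a
local maximum is lowered at rate
$(\gamma+\lambda\sqrt\epsilon)/2\epsilon^2$. The whole interface also
rises at speed $\lambda/2\epsilon$. This last motion commutes with the
flips and is common to the two models. Here $m$ is the uniform measure on
patterns times Lebesgue measure on $h(0)$, and the generator is
$\gamma L_0+\lambda L_1$.

The operator $L_0$ is symmetric, with Dirichlet form
\begin{equation}
 \cE(v,u)=-(v,L_0u)=\frac1{2\epsilon^2}\int
 \sum_{{\rm minima}\ j}[v(h^j)-v(h)]\,[u(h^j)-u(h)]\,dm ,
\end{equation}
where $h^j$ is $h$ raised at $j$. The operator $L_1$ is antisymmetric,
since a period contains as many minima as maxima. The adjoint dynamics is
therefore the same model with $-\lambda$, the steps being taken in reverse
order. Duhamel's formula reads
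\begin{equation}\label{duh}
 \big(v,(\tilde P-P)u\big)=-\int_0^t(\tilde\gamma-\gamma)\,
 \cE(v_s,u_s)\,ds,\qquad
 v_s=\tilde P_{0,s}^{\,*}v,\quad u_s=P_{s,t}u .
\end{equation}

Take $v=1_{F\le0}$ and $u=1_{G>0}$. The number of flips is dominated by a
Poisson variable, so the differences $u_s(h^j)-u_s(h)$ are $m$-integrable
and (\ref{duh}) applies. Copies started from $h$ and $h^j$ and run with the
same clocks remain ordered, for either sign of $\lambda$. Hence
$u_s(h^j)\ge u_s(h)$ and $v_s(h^j)\le v_s(h)$. It follows that
$\cE(v_s,u_s)\le0$, which is (\ref{comp}) on the lattice.

Now let $\ell\to\infty$, which is harmless because disturbances travel at
finite speed, and then $\epsilon\to0$. Joint convergence at the ends of all
the steps follows from (iii) by induction. Indeed, weight the law by a
bounded, positive, continuous function of the earlier profiles. The current
profile, pinned at the origin, then converges and has a bounded density
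with respect to the random walk, so (iii) applies to the next step. The
expectation $Q$ converges too. Its argument is bounded by random-walk
increments plus the positive parts of the height gains over the steps, and
each gain has a bounded exponential moment, by the discrete Cole--Hopf
transformation \cite{BG}. This proves (\ref{comp}).

For square-integrable $u,v$ we shall also use the energy inequalities
\begin{equation}\label{energy}
 2\int_0^t\tilde\gamma\,\cE(v_s,v_s)\,ds\le\|v\|^2,\qquad
 2\int_0^t\gamma\,\cE(u_s,u_s)\,ds\le\|u\|^2 ,
\end{equation}
obtained on the lattice by differentiating $\|v_s\|^2$ and $\|u_s\|^2$.

\medskip
(c) We turn to the moments of the stationary height $X=SB(0)$. Let $h^0$ be
the solution with $\lambda=0$ and the same $\gamma$, noise and initial
profile $B$, and set $X^0=h_t^0(0)$. We show that $\E X=0$ and
\begin{equation}\label{ito}
 \|X-X^0\|_p\le C_p\sqrt\omega,\qquad
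 \omega=\Lambda+\Big(\int_0^t\lambda^2/\gamma\Big)^{1/2}.
\end{equation}
The argument is the forward--backward martingale estimate of
Refs.~\cite{GJ,GP}, with time-dependent weights.

Let $\psi$ be a smooth probability density supported in $[-r,r]$, with
$\int\psi^2\le C/r$. Let $\psi_s$ be $\psi$ smoothed by the heat kernel of
variance $\int_s^t\gamma$. By (ii), $\int\psi\,(h_t-h^0_t)$ is the limit of
$\frac12\int\lambda\,\mathcal N_s\,ds$ as the mollification is removed,
where $\mathcal N_s$ is the Wick square of the mollified slope tested
against $\psi_s$. The slope is white noise at all times, and on its second
Wiener chaos the continuum $L_0$ multiplies by $-(k_1^2+k_2^2)/2$. Thus
$\Phi_s=(1-L_0)^{-1}\mathcal N_s$ satisfies, uniformly in the mollifier,
\begin{equation}
 \|\Phi_s\|_2^2+\cE(\Phi_s,\Phi_s)\le
 C\iint\frac{|\hat\psi_s(k_1+k_2)|^2}{2+k_1^2+k_2^2}\,dk_1dk_2
 \le\frac Cr .
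\end{equation}

Add It\^o's formulas for $\Phi_s$ in the two directions of time. The
nonlinear terms, the explicit time derivative and the boundary terms
cancel, leaving $\gamma L_0\Phi_s\,ds=-\frac12(dM+d\hat M)$. Here $M$ is a
forward and $\hat M$ a backward martingale; by the Markov property this
remains true across steps. Each has bracket $\gamma\,\mathcal G_s\,ds$,
where $\mathcal G_s$ is quadratic in the slope and has mean
$2\cE(\Phi_s,\Phi_s)$. Now write
$\lambda\mathcal N_s=\lambda\Phi_s-(\lambda/\gamma)\,\gamma L_0\Phi_s$.
The Burkholder inequality and the equivalence of moments of Gaussian
polynomials give
$\|\int\psi\,(h_t-h_t^0)\|_p\le C_p\,\omega/\sqrt r$, and this variable has
mean zero. Both profiles have Brownian increments. Replacing their averages
by their values at the origin therefore costs $C_p\sqrt r$ and does not
change the mean. The choice $r=\omega$ proves (\ref{ito}).

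Since all the means vanish, (\ref{comp}) with $F=h(0)$ and $G=h(0)-a$,
for all real $a$, gives $\E\varphi(X)\le\E\varphi(\tilde X)$ for every
convex $\varphi$. Apply this with $\tilde\gamma=\gamma+\lambda$. Then
$\tilde\omega\le\Lambda+\sqrt\Lambda$, and $\tilde X^0$ is Gaussian with
variance $[2(\Gamma+\Lambda)/\pi]^{1/2}$. Hence every reduced model obeys
\begin{equation}\label{mom}
 \|X\|_p\le C_p .
\end{equation}

\medskip
(d) To leave the stationary state, we must bound how far the influence of
the initial profile spreads. We adapt the variance identity and the
comparison of slopes used for constant coupling in Ref.~\cite{BQS}. Let $U$
have the averaged law $\E\rho_B(0,\cdot)$, and put $X(x)=SB(x)-B(x)$. For
$x>0$, Gaussian integration by parts and translation invariance give
\[
 \E[B(x)X(0)]=\E\min(U_+,x),\qquad \E[B(x)X(x)]=-\E\min(U_-,x).
\]
Both $B(x)$ and $SB(x)-SB(0)=B(x)+X(x)-X(0)$ have variance $x$. Therefore
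$2\,\E\min(|U|,x)=\Var[X(x)-X(0)]\le4\Var X$, and (\ref{mom}) yields
$\E|U|\le C$.

For $b>0$, Eq.~(\ref{tangent}) and the ordering property give, at $x=0$,
\[
 0\le S(B+by_+)-SB\le b\int y_+\,d\rho_{B+by_+}
 \le b\int y_+\,d\rho_{B+by}.
\]
By (\ref{gal}), the right side has mean $b\,\E(U+b\Lambda)_+\le C_b$. The
same holds with $y_-$. By convexity, $w=S(B+2b|y|)$ then satisfies
$\E|w(0)|\le C_b$.

For $x\ge0$, the ordering property bounds $w(x)-w(0)$ by the corresponding
increment of $S(B+2by)$, which is a Brownian motion with drift $2b$. The
case $x\le0$ is symmetric. Convexity also gives $S(B-2b|y|)\ge2SB-w$.
Finally, $\sup_y(|B(y)|-b|y|)$ has finite mean, and any $f$ with
$|f|\le a+b|y|$ lies between the profiles $B\pm2b|y|$, up to $a$ plus this
supremum. Combining these facts, we find a variable $N_b\ge0$, independent
of the choice of $f$, such that
\begin{equation}\label{wedge}
 |f|\le a+b|y|\quad\Longrightarrow\quad
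 |Sf(x)|\le a+N_b+5b|x|\ \hbox{ for all }x,\qquad \E N_b\le C_b .
\end{equation}

This controls the flat height $Y=S0\,(0)$. First, $\E|Y|\le C$. Next,
$Y\le\frac12[SB(0)+S(-B)(0)]$ by convexity, so that $\|Y_+\|_p\le C_p$.
For the lower tail, note that adding a bounded function to the noise
inserts into (\ref{CH}) the exponential of its integral along the polymer
path. Hence $Y$ is convex along such shifts. Its conditional expectations,
given finitely many modes of the noise in a bounded orthonormal basis, are
thus convex functions of a Gaussian vector, and they converge to $Y$ in
$L^1$. Any such function $\varphi$, with median $\mu$, obeys
\[
 {\rm Prob}\big[\varphi<\mu-s\,\E(\varphi-\mu)_+\big]\le e^{-cs^2},
 \qquad s>0,
\]
with an absolute $c$ \cite[Theorem 2.1]{PV}. As
$|\mu|\le2\E|\varphi|\le C$, we conclude that
\begin{equation}\label{momflat}
 \|Y\|_p\le C_p .
\end{equation}
Equations (\ref{mom}) and (\ref{momflat}), with
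$\sigma=t^{1/4}+\Lambda^{1/3}$, prove the upper bound in (\ref{width}).
They also turn convergence in law into convergence of moments in items 2
and 3.

\medskip
(e) The same bound lets us replace deterministic data by locally
conditioned Brownian data. Suppose that $|f|,|g|\le a+|y|$ and
$|f-g|\le\delta(1+|y|)$, with $\delta<1$. Convexity gives
$Sf\le\delta+Sg+\delta[S(g+|y|)-Sg]$, and the same holds with $f$ and $g$
exchanged. By (\ref{wedge}),
\begin{equation}\label{cont}
 |Sf(x)-Sg(x)|\le\delta\,\big(1+2a+N_1+N_2+15|x|\big).
\end{equation}

Let $f_n\to f$ sublinearly. Then $|f_n-f|\le\delta(1+|y|)$ for large $n$.
The set $A=\{g:|g-f|\le\delta/2\hbox{ on }[-R,R]\}$ has
$0<m(A)<\infty$. Draw $g$ from $m$ conditioned on $A$, independently of the
noise. Outside $[-R,R]$ it continues as a Brownian motion, so
$|g-f|\le\delta(1+|y|)$ holds everywhere with probability tending to one as
$R\to\infty$.

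We thus have a {\it transfer principle}. For any sequence $S_n$ of reduced
models, $S_nf_n-S_ng$ is as small as we wish on compact sets, in
probability and uniformly in large $n$, if we take $\delta$ small and then
$R$ large. The profiles $S_ng$ are tight, since their laws are bounded by
$m/m(A)$ and (\ref{wedge}) bounds their values at the origin. Hence the
$S_nf_n$ are tight as well.

By (\ref{wedge}) the profiles $S_nf_n$ are again sublinear, with tight
constants $a_b$. A limit theorem at one time, valid for all sublinearly
convergent data, can therefore be iterated by the Markov property to give
the limit at several times. Brownian data are included by conditioning
on $B$.

\medskip
(f) We can now prove item 2. After rescaling we have models $S_n$ with
$\Gamma_n\to0$ and $\Lambda_n\to\tau\in(0,1]$. A further rescaling, by
factors tending to one, makes $\Lambda_n=\tau$. Let $S^\kappa$ be the model
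with the same $\lambda_n$ and with $\gamma=\kappa\lambda_n$, where
$0<\kappa\le1$. With $\Lambda$ as the time variable it has the constant
coefficients $\lambda=1$, $\gamma=\kappa$. By (iv) and (\ref{mom}), its
value $Q^\kappa$ tends, as $\kappa\to0$, to
$Q^0=\E\big(G(\mathfrak h_\tau B)-F(B)\big)_+$.

We claim that $Q_n\to Q^0$. For each $n$ we have
$\kappa\lambda_n\le\gamma_n$ once $\kappa$ is small, so (\ref{comp}) gives
$Q_n\ge Q^0$. In the other direction, $Q_n\le\tilde Q_n$, where the tilde
refers to $\tilde\gamma=\kappa\lambda_n+\gamma_n$. It is enough to show
that $\tilde Q_n\to Q^\kappa$ for fixed $\kappa$. The difficulty is that
$\gamma_n$ is small only after integration, and $\gamma_n/\lambda_n$ may be
arbitrarily large.

Return to the lattice. Let $u,v$ be continuous, compactly supported
functions of finitely many heights. Put $L=\kappa L_0+L_1$ and
$\bar u=\zeta^{-1}\int_0^\zeta e^{sL}u\,ds$. Convexity of the Dirichlet
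form and (\ref{energy}) give a bound that holds at {\it every} $r\ge0$:
\[
 \cE(e^{rL}\bar u,e^{rL}\bar u)\le\frac{\|u\|^2}{2\kappa\zeta}.
\]
Since $e^{sL}$ is a contraction, we also have
\[
 \|u-\bar u\|^2\le\Delta(\zeta)^2:=\frac2\zeta\int_0^\zeta
 \big[\|u\|^2-(u,e^{sL}u)\big]ds .
\]
Apply (\ref{duh}) to $\bar u$, with $P=P^\kappa$. The Cauchy--Schwarz
inequality and the first part of (\ref{energy}) yield
\begin{equation}\label{L1}
 \big|\big(v,(\tilde P_n-P^\kappa)u\big)\big|\le
 \|v\|\Big[2\Delta(\zeta)+\|u\|\sqrt{\Gamma_n/4\kappa\zeta}\,\Big].
\end{equation}
Every product appearing here is the expectation of a bounded continuous
function of finitely many heights, namely
$\int dc\,v(h_0+c)\,u(h_t+c)$ or its analogue. So (\ref{L1}) passes to the
continuum, where $\Delta(\zeta)\to0$ as $\zeta\to0$ by continuity of paths.
Letting $n\to\infty$ and then $\zeta\to0$, we see that the
finite-dimensional laws of $(B,\tilde S_nB)$ converge to those of
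$(B,S^\kappa B)$. With (\ref{mom}), this gives $\tilde Q_n\to Q^\kappa$ and
proves the claim.

Now choose $F=\max_i[h(x_i)-a_i]$ and $G=\max_j[h(y_j)-b_j]$. Then $Q_n$ is
the measure, for $h_0$ distributed according to $m$, of the event that
$h_0(x_i)\le a_i$ for all $i$ while $h_t(y_j)>b_j$ for some $j$. By
inclusion and exclusion, convergence persists if the first condition is
replaced by the requirement that the $h_0(x_i)$ lie in a bounded half-open
box. Every set of finite $m$-measure is approximated in measure by finite
disjoint unions of such boxes, and $m$ does not depend on $n$. For the
conditioned profile $g$ of step (e), it follows that
$S_ng\to\mathfrak h_\tau g$. By (iv), this is also the limit of
$S^\kappa g$ as $\kappa\to0$. The transfer principle, applied to both
families, shows that $S_nf_n$ has the same limit as $S^\kappa f$, which is
$\mathfrak h_\tau f$.

This proves (\ref{main}). Equation (\ref{goe}) follows because
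$\mathfrak h_10\,(0)$ has the law of $\xi_{\rm GOE}/2$ \cite{MQR}.

\medskip
(g) Item 3 and the lower bound in item 1 remain. With $\sigma=T^{1/4}$, the
rescaled model has $\Gamma\le1$ and
$\Lambda^2\le\int\lambda^2/\gamma\to0$, so that $\omega\to0$. By
(\ref{ito}) and translation invariance, $h_t(x)-h_t^0(x)\to0$ in
probability for Brownian data, and hence for the conditioned profile $g$.
The transfer principle, which is immediate for the linear equation, extends
this to the data of item 3. The flat linear solution has variance
$\int_0^T(4\pi s)^{-1/2}ds=\sqrt{T/\pi}$, which gives the stated width.

For the lower bound, take a reduced model with flat or stationary data. Let
$S_{s,t}$ be the evolution from $s$ to $t$, and let $\rho^s$ be its
derivative at the profile $h_s$, evaluated at $x=0$. By (\ref{tangent}) and
two applications of (\ref{wedge}),
\[
 \E\int|y|\,d\rho^s\le
 \E\big[S_{s,t}(h_s+|y|)-S_{s,t}h_s\big](0)\le C .
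\]
Thus $\E\rho^s([-K,K])\ge1/2$ for an absolute constant $K$. The derivative
of $h_t(0)$ along the shift of the noise by
$e(s,y)=\sqrt{\gamma(s)}\,1_{|y|\le K}$ is
$\int\gamma\,\rho^s([-K,K])\,ds$. Gaussian integration by parts then gives
$\E[h_t(0)\iint e\,\eta]\ge\Gamma/2$. Since $\iint e^2=2K\Gamma$, the
Cauchy--Schwarz inequality yields
\begin{equation}\label{low}
 W^2\ge\Gamma/8K .
\end{equation}
If the lower bound in (\ref{width}) failed, there would be models with
$\Gamma^{1/4}+\Lambda^{1/3}=1$ and $W\to0$. By (\ref{low}) they would have
$\Gamma\to0$ and $\Lambda\to1$. But step (f) then makes $W^2$ converge to a
Tracy--Widom or Baik--Rains variance, which is positive.

\medskip
(h) Finally, we pass from step functions to general $\lambda\ge0$. None of
the estimates depends on the number of steps or on the smallest value of
$\lambda$. Step approximations are tight by (e), so limits exist, and their
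moments converge by (\ref{mom}) and (\ref{momflat}). This gives item 1.
Items 2 and 3 follow by choosing, for each $T$, an approximation close
enough to the given solution.

It remains to check uniqueness when $\lambda$ is continuous and positive
and $\lambda_n\to\lambda$ uniformly. Use $\Lambda$ as the time variable,
and equalize the total durations by rescalings that tend to one. The models
then have $\lambda=1$, and their $\gamma_n$ converge uniformly to a
positive function. Equations (\ref{duh}) and (\ref{energy}) give
\[
 \big|\big(v,(P_n-P_{n'})u\big)\big|\le\frac12\,\|v\|\,\|u\|\,
 \sup\frac{|\gamma_n-\gamma_{n'}|}{\sqrt{\gamma_n\gamma_{n'}}},
\]
first on the lattice and then in the continuum. So $S_ng$ converges in law,
and by step (e) so does $S_nf$. This completes the proofs.

\medskip
Several questions are left open. We have not treated finite substrates,
$d>2$, or a coupling that changes sign. For protocols covered by neither
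item 2 nor item 3, such as $\alpha=1/4$, we have determined the order of
the width but not the limiting distribution.

Item 2 lends itself to experiment, for instance with turbulent liquid
crystals, where Tracy--Widom statistics have been measured under a constant
drive \cite{TS}. The proof allows $\nu$ and $D$ to vary too, provided their
ratio is fixed and $\int\nu\,dt\ll\Lambda^{4/3}$. Under that condition, an
interface driven steadily, by a slowly decaying force, or in pulses should
give a single curve when its width is plotted against the accumulated drive
$\Lambda$. The amplitude of that curve and the distribution of the height
are both given by Eq.~(\ref{goe}), with no adjustable parameter.

\end{document}
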